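\documentclass[aps,amsmath,amssymb,prd,preprint]{revtex4}

\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\arsinh}{\mathop{\rm arsinh}}

\begin{document}

\title{Light bending by a Coulomb field at all frequencies:\\
a shock-wave sum rule and a reversal of sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the one-loop deflection angle of light in a Coulomb field, at impact
parameters large compared with the Compton wavelength, for any frequency and
to all orders in the potential. Its integral over frequency is fixed by the
Aichelburg-Sexl shock wave of the unrescaled charge. A weak potential attracts
light of every frequency. If the potential energy of an electron at closest
approach is at least nine electron masses, the angle changes sign at least
twice.
\end{abstract}

\maketitle

\section{Introduction}
In general relativity a mass bends light towards itself, through an angle that
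does not depend on colour. An electric charge also bends light, because its
field polarizes the vacuum. From the Euler-Heisenberg Lagrangian, Kim and Lee
\cite{KL} obtained an angle with the same two properties,
\begin{equation}
\theta_0=\frac{(14-6\lambda)\,Z^2\alpha^3}{160\,(mb)^4}.
\label{KLangle}
\end{equation}
Here $\hbar=c=1$, $Ze$ is the charge, $b$ is the impact parameter and $m$ is
the electron mass. We put $\lambda=1$ for light polarized in the plane of
scattering and $\lambda=0$ for the perpendicular polarization. Kozyulin and
Silagadze \cite{KS} recovered (\ref{KLangle}) from the Aichelburg-Sexl
ultraboost \cite{AS}. To avoid the square of a delta function they scaled
$Z^2$ as the inverse of the Lorentz factor, so that the field itself
disappears in the limit.

The calculation has since been extended to Born-Infeld theory \cite{Kim} and
to charged gravitational shock waves \cite{CMT}. Recently Cremonini and Moezzi
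\cite{CM} dispensed with the rescaling of the charge and treated general
Lagrangians without derivatives of the field. All these works use a low-energy
effective theory, so their angles and delays are independent of the frequency
$\omega$. At the opposite end, one-loop amplitudes are known in exactly
impulsive fields \cite{I1,IK}. There is also a large literature on Delbr\"uck
scattering at fixed momentum transfer \cite{CW,MS,LMS,Som}. There, Bethe and
Rohrlich \cite{BR} long ago combined impact parameters with analytic
continuation in an approximate calculation of order $Z^2$.

In this paper we connect the two ends. The angle $\theta$ is controlled by
\begin{equation}
\xi=\frac{Z\alpha}{mb},\qquad \eta=\frac{\omega}{m^2b},
\label{pars}
\end{equation}
where we take $Z>0$. We calculate it at one loop and to leading order in
$1/mb$, for all $\xi$ and $\eta$. The result is given by (\ref{angle}) and
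(\ref{master}), and has the following consequences for both polarizations.

Formula (\ref{KLangle}) is the first term of an expansion in
$\eta^2(1+\xi^2)$, Eq.~(\ref{low}). For $1/\xi\ll\eta\ll\xi^2$ light is
repelled, with $\theta\propto-\omega^{-4/3}$, Eq.~(\ref{mid}). For
$\eta\gg1+\xi^2$ it is attracted again, with
$\theta\propto\omega^{-2}\ln^2\omega$ and a coefficient that has no
corrections of higher order in $Z$, Eq.~(\ref{high}). These three laws hold
uniformly in $\xi$. The integral $\int\theta\,d\omega$ is an elementary
function, Eq.~(\ref{sumrule}). Finally, $\theta$ is positive at every
frequency if $\xi$ is small enough, and it changes sign at least twice if
$\xi\ge9$.

Our starting point is the known photon amplitude in a plane wave
\cite{BM,BMS,Dinu}. It is also known that the refractive index of a constant
crossed field falls below unity at high energy \cite{NR}, and that in a pulse
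the constant-field approximation eventually gives way to logarithms
\cite{PD,I2}. These facts explain why there are three regimes. What is new, to
our knowledge, is the exact reduction of the amplitude for the Coulomb profile,
the uniform asymptotics, the sum rule and the statements about the sign.

\section{An ultraboost with a smooth limit}
\label{sec:boost}
Let the photon move along the $x_1$-axis, and let the charge rest at $x_2=-b$,
$x_1=x_3=0$. The charge may be any spherical body that the ray passes well
clear of. We boost along the ray with velocity $v$ and choose the Lorentz
factor to be $\gamma=mb$. In the new frame, with $\varphi=m(x_1+vx_0)$,
\begin{equation}
e\vec E=m^2\xi\,
\frac{(\varphi/\gamma,\;1+mx_2/\gamma,\;mx_3/\gamma)}
{[\varphi^2+(1+mx_2/\gamma)^2+(mx_3/\gamma)^2]^{3/2}},\qquad
\vec B=-\vec v\times\vec E .
\label{boosted}
\end{equation}
Now let $\gamma\to\infty$ at fixed $m$, $\xi$ and $\eta$. On every bounded
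region, (\ref{boosted}) converges with all its derivatives, and with an error
$O(1/\gamma)$, to the plane wave
\begin{equation}
eE_2=-eB_3=m^2\,\frac{dA}{d\phi},\qquad
A(\phi)=\frac{\xi\phi}{\sqrt{1+\phi^2}},\qquad \phi=m(x_1+x_0).
\label{wave}
\end{equation}
The photon frequency $\gamma(1-v)\omega$ tends to $\eta m/2$. Hence the scalar
product of the photon momentum with the wave vector of (\ref{wave}) is
$\eta m^2$. No delta function has appeared. This is an electromagnetic version
of the Penrose limit, which was used for loops in gravitational shock waves in
\cite{HS}.

We evaluate the electron loop in the field (\ref{wave}), and this is what we
mean by the leading order in $1/mb$. It is the usual Weizs\"acker-Williams
approximation: the transverse size of the virtual pair is set by $1/m$, while
the field varies over $b$. Apart from the restriction to one loop, it is our
only approximation. Geometrical optics is automatic in the same limit, since
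$\omega b=\eta\gamma^2\to\infty$. The field on the ray in the rest frame is at
most $\xi/\gamma$ in units of the critical field, so it is weak for any $\xi$.

The two linear polarizations do not mix, by reflection symmetry. Each acquires
a Lorentz invariant factor $1+i\chi(\xi,\eta)$, and $2\im\chi$ is the
probability of pair creation. A narrow wave packet with its waist at the charge
receives the mean transverse momentum $\partial_b\re\chi$. Both parameters
(\ref{pars}) are proportional to $1/b$. Therefore the angle in the rest frame,
counted positive towards the charge, is
\begin{equation}
\theta=\frac{\re f}{\omega b},\qquad f=D\chi,\qquad
D=\xi\frac{\partial}{\partial\xi}+\eta\frac{\partial}{\partial\eta}.
\label{angle}
\end{equation}

\section{The one-loop phase in a Coulomb field}
Let $\phi_{1,2}=\phi\mp\tau/2$, let $\langle A\rangle$ be the mean of $A$ over
$[\phi_1,\phi_2]$, and put
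$$\Delta_j=A(\phi_j)-\langle A\rangle,\qquad
T=\tau\left(1+\langle A^2\rangle-\langle A\rangle^2\right),\qquad
z=\frac{iT}{\eta}.$$
For an arbitrary linearly polarized plane wave, the renormalized one-loop
amplitude is given by Eq.~(34) of \cite{Dinu}. In our notation it reads
\begin{equation}
\chi=-\frac{\alpha}{2\pi\eta}\int\limits_{-\infty}^{\infty}\!d\phi
\int\limits_0^\infty\frac{d\tau}{\tau}
\left\{\frac{(\Delta_2-\Delta_1)^2}{2}\,\Phi_0(z)+
\left[2\lambda\Delta_1\Delta_2-\left(1-\frac{\tau}{T}\right)
\frac{\partial T}{\partial\tau}\right]\Phi_1(z)\right\}.
\label{start}
\end{equation}
Real frequencies are approached from $\im\eta>0$, and, with $w=s(1-s)$,
\begin{equation}
\Phi_0=e^{-z}K_0(z)=\int\limits_0^1\frac{ds}{2w}\,e^{-z/2w},\qquad
\Phi_1=ze^{-z}\left[K_1(z)-K_0(z)\right]=\int\limits_0^1ds\,e^{-z/2w}.
\label{Phi}
\end{equation}
The integral forms give the moments
\begin{equation}
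\int\limits_0^\infty z^{\nu-1}\Phi_0\,dz=
\frac{\sqrt\pi\,\Gamma(\nu)^2}{2^\nu\,\Gamma(\nu+\frac12)},\qquad
\int\limits_0^\infty z^{\nu-1}\Phi_1\,dz=\frac{\nu}{2\nu+1}
\int\limits_0^\infty z^{\nu-1}\Phi_0\,dz .
\label{moments}
\end{equation}

For the profile (\ref{wave}) there is a substitution that simplifies
everything. Write $\phi_{1,2}=\sinh(\mu\mp\delta)$ and define
$$u=\tanh\mu,\qquad t=\frac{\sinh\delta}{\cosh\mu},\qquad h=1-u^2 .$$
This maps the half-plane $\tau>0$ onto $-1<u<1$, $t>0$. The addition formulas
give
$$\tau=\frac{2t}{h},\qquad \phi=\frac{u\sqrt{h+t^2}}{h},\qquad
\cosh(\mu-\delta)\cosh(\mu+\delta)=\frac{1+t^2}{h},$$
as well as $\langle A\rangle=\xi u$ and
$\arctan\phi_2-\arctan\phi_1=2\arctan t$. A primitive of $A^2$ is
$\xi^2(\phi-\arctan\phi)$, so
\begin{equation}
T=\frac{2t}{h}+2\xi^2g(t),\qquad g(t)=t-\arctan t .
\label{T}
\end{equation}
In terms of the functions
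\begin{equation}
U=\frac{t\sqrt{h+t^2}}{1+t^2},\qquad V=\frac{ht}{\sqrt{h+t^2}},
\label{UV}
\end{equation}
and using $d\mu\,d\delta=du\,dt/(h\sqrt{h+t^2})$, we get
$$\Delta_2-\Delta_1=2\xi U,\qquad \Delta_1\Delta_2=-\xi^2UV,\qquad
\frac{d\phi\,d\tau}{\tau}=\frac{du\,dt}{hU}.$$

The last term of (\ref{start}) is proportional to
$\int dT\,\Phi_1\int d\phi\,(1/\tau-1/T)$, with the inner integral taken at
fixed $T$. We integrate it by parts. There is no boundary term, because
$T-\tau=O(\phi^{-6})$ at large $|\phi|$. Thus
$$\int d\phi\left(\frac1\tau-\frac1T\right)=
\int\limits_{-1}^1du\,\frac{\phi}{\tau^2}
\left(\frac{\partial\tau}{\partial u}\right)_T .$$
From $T=\tau+2\xi^2g(h\tau/2)$ we have, at fixed $u$,
$(\partial\tau/\partial u)_T\,dT=2\xi^2u\tau g'(t)\,d\tau$. So the measure of
this term becomes $2\xi^2u^2U\,du\,dt/h$. Collecting the three terms, we obtain
\begin{equation}
\chi=-\frac{\alpha q}{\pi}\int\limits_{-1}^1\frac{du}{h}
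\int\limits_0^\infty dt\,
\left[U\,\Phi_0(z)-(u^2U+\lambda V)\,\Phi_1(z)\right],
\label{master}
\end{equation}
where
\begin{equation}
q=\frac{\xi^2}{\eta}=\frac{(Z\alpha)^2}{\omega b},\qquad z=z_1+z_2,\qquad
z_1=\frac{2it}{h\eta},\qquad z_2=2iq\,g(t).
\label{z}
\end{equation}
The function $f$ in (\ref{angle}) is the same integral with each $\Phi_j$
replaced by $\Phi_j+(z_2-z_1)\Phi_j'$.

At real $\eta$ the integrand oscillates. We remove the oscillations by turning
the contour to
$$t=\rho\,e^{-i\pi/8},\qquad \rho>0 .$$
This is allowed at imaginary $\eta$, where the integrand is analytic and decays
exponentially in the whole wedge. Since $g'=t^2/(1+t^2)$, on the new contour
$-3\pi/8\le\arg g\le-\pi/8$. Consider the complex domain
$$\Omega:\qquad |\arg\xi^2|<\frac{\pi}{32},\qquad
-\frac{\pi}{32}<\arg\eta<\frac{\pi}{2}+\frac{\pi}{32}.$$
In $\Omega$ we have $|\arg z_{1,2}|\le7\pi/16$, so $z_1$ and $z_2$ cannot
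cancel, and
\begin{equation}
|z|\asymp|z_1|+|z_2|\asymp\frac{\rho}{h|\eta|}+\frac{|q|\,\rho^3}{1+\rho^2}.
\label{size}
\end{equation}
Here and below, the positive constants $C$ and $c$, and those implied by
$\asymp$ and $O$, are absolute. In this sector the standard asymptotics of
$K_0$ and $K_1$ give, for $k=0,1,2$,
\begin{equation}
|z^k\Phi_j^{(k)}(z)|\le C\,M(c|z|),\qquad
M(x)=\left(1+\ln_+\frac1x\right)e^{-x},
\label{major}
\end{equation}
where $\ln_+=\max(\ln,0)$. They also give $\Phi_0=\ln_+(1/|z|)+O(1)$ and
$\Phi_1=O(1)$. The functions $U$ and $V$ are bounded. Hence the rotated
integral converges absolutely and continues $\chi$ analytically to $\Omega$.

We shall make all estimates in $\Omega$, for the following reason. If $\xi>0$
and $0\le\arg\eta\le\pi/2$, then $(e^p\xi,e^p\eta)\in\Omega$ for all complex
$|p|<\pi/64$, and $D$ is the derivative in $p$ at $p=0$. By Cauchy's
inequality, $D$ can therefore be applied to our asymptotic formulas without
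changing the order of their remainders.

\section{Light bending at low frequencies}
Let $\varepsilon=|\eta|^2(1+|\xi|^2)\le1$. On the whole contour,
$$U=t\sqrt h\left[1+\frac{t^2}{2h}-t^2+O\!\left(\frac{\rho^4}{h^2}\right)
\right],\qquad
V=t\sqrt h\left[1-\frac{t^2}{2h}+O\!\left(\frac{\rho^4}{h^2}\right)\right],$$
and $g=t^3/3+O(\rho^5)$. By (\ref{size}) and (\ref{major}),
$$\Phi_j(z)=\Phi_j(z_1)+z_2\Phi_j'(z_1)+O\!\left(|z_2/z_1|^2M(c|z_1|)\right).$$
Both $\rho^2/h$ and $|z_2/z_1|$ are at most $C\varepsilon|z_1|^2$. If we take
$z_1$ as the integration variable, the terms beyond first order are therefore
of relative size $O(\varepsilon^2)$. In the remaining terms we use the integral
forms (\ref{Phi}) and integrate over $t$:
\begin{align*}
\chi\simeq\frac{\alpha\xi^2\eta}{2\pi}\int\limits_0^1w\,ds
\int\limits_{-1}^1h^{3/2}du\,\Big\{&(1-2wu^2)
\left[1+\eta^2w^2(6h^2-3h+8\xi^2h^3)\right]\\
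&-2\lambda w\left[1+\eta^2w^2(3h+8\xi^2h^3)\right]\Big\}.
\end{align*}
With
\begin{equation}
\int\limits_0^1w^n\,ds=\frac{(n!)^2}{(2n+1)!},\qquad
\int\limits_{-1}^1h^{n-1/2}\,du=\pi\,\frac{(2n-1)!!}{(2n)!!},
\label{beta}
\end{equation}
this becomes
$$\chi=\alpha\xi^2\eta\left[\frac{14-6\lambda}{480}+
\frac{131-80\lambda}{53760}\,\eta^2+\frac{13-6\lambda}{1920}\,\xi^2\eta^2+
O(\varepsilon^2)\right].$$
The operator $D$ multiplies the three terms by 3, 5 and 7. Therefore
\begin{equation}
\theta=\frac{Z^2\alpha^3}{160\,(mb)^4}\left[14-6\lambda+
\frac{5(131-80\lambda)}{336}\,\eta^2+\frac{7(13-6\lambda)}{12}\,\xi^2\eta^2+
O(\varepsilon^2)\right].
\label{low}
\end{equation}
The first term is (\ref{KLangle}). It is accurate for
$\omega\ll m^2b/\sqrt{1+\xi^2}$, a range that extends far above the electron
mass.

\section{The Aichelburg-Sexl shock wave and high frequencies}
Now let $\omega\to\infty$ at fixed $Z$ and $b$. In a frame where the photon
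keeps a fixed frequency, this is the Aichelburg-Sexl ultraboost with no
rescaling of the charge. To isolate its limit, introduce
$$N=\frac{1+\xi^2h\,g'(t)}{1+\xi^2h},\qquad\mbox{so that}\qquad
\frac{N\,dt}{h}=\frac{\eta\,dz}{2i\,(1+\xi^2h)} .$$
Let $\chi_\infty$ be the integral (\ref{master}) with $U$ replaced by $N$ and
$V$ by $hN$. By (\ref{moments}) at $\nu=1$, it does not depend on $\eta$:
\begin{equation}
\chi_\infty=\frac{i\alpha\xi^2}{6\pi}\int\limits_{-1}^1
\frac{2+(1-\lambda)h}{1+\xi^2h}\,du=
\frac{i\alpha}{3\pi}\left[2G+(1-\lambda)\left(1-\frac{G}{\xi^2}\right)\right],
\qquad G=\frac{\xi\arsinh\xi}{\sqrt{1+\xi^2}} .
\label{chiinf}
\end{equation}
This is the phase in an impulsive plane wave with the kick $2m\xi$. Its
polarization average reproduces the pair creation probability of \cite{I1}, and
half the difference of its two values reproduces the helicity flip amplitude of
\cite{IK}. It is purely imaginary, so it gives absorption but no deflection.

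The deflection comes from the difference
\begin{equation}
\chi-\chi_\infty=\frac{\alpha q}{\pi}\int\limits_{-1}^1du\int dt\,
\left[(X_1+X_2)(\Phi_0-u^2\Phi_1)-\lambda\,(hX_1+X_3)\,\Phi_1\right].
\label{diff}
\end{equation}
Here we have written $(N-U)/h=X_1+X_2$ and $N-V/h=hX_1+X_3$, with
$$X_1=\frac{1}{h(1+\xi^2h)(1+t^2)},\quad
X_2=\frac{-t}{(1+t^2)(t+\sqrt{h+t^2})},\quad
X_3=\frac{t^2}{1+t^2}-\frac{t}{\sqrt{h+t^2}}.$$
On the contour,
\begin{equation}
|X_2|+|X_3|\le C\min\left(\frac{1}{1+\rho^2},\;\frac{\rho}{\sqrt h}\right).
\label{Xbound}
\end{equation}

Suppose that $L=\ln[\,|\eta|/(1+|\xi|^2)]\ge1$, and put
$\zeta=(h^{-1}+|\xi|^2)/|\eta|$. This variable runs from $e^{-L}$ to infinity.
By (\ref{size}),
$$\big|\ln|z|-\ln\zeta\big|\le\ell,\qquad \ell=C(1+|\ln\rho|).$$
In particular $|\Phi_j|\le C(L+\ell)$ everywhere. It follows that $X_2$, $X_3$
and $hX_1$, which are all $O(1/(1+\rho^2))$, contribute $O(L)$ to the double
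integral in (\ref{diff}).

In the remaining term we add the two halves of the $u$-interval, which turns
$du$ into $dh/\sqrt{1-h}$. We then make the replacement
$$\frac{dh}{h\sqrt{1-h}\,(1+\xi^2h)}\;\longrightarrow\;
\frac{dh}{h(1+|\xi|^2h)}=\frac{|d\zeta|}{\zeta}.$$
The two densities differ by at most
$C(1-h)^{-1/2}+C|\xi|^2(1+|\xi|^2h)^{-2}$. The integral of this is bounded
independently of $\xi$, so the error is again $O(L)$.

For $\zeta\le1$ we have $\Phi_0-u^2\Phi_1=\ln(1/\zeta)+O(\ell)$. By
(\ref{major}), the range $\zeta\ge1$ contributes $O(\ell^2)$. Hence
$$\int\limits_{e^{-L}}^\infty\frac{d\zeta}{\zeta}\,(\Phi_0-u^2\Phi_1)=
\frac{L^2}{2}+O(L\ell^2).$$
Finally $\int dt/(1+t^2)=\pi/2$, and we get
\begin{equation}
\chi=\chi_\infty+\frac{\alpha q}{4}
\left[\ln^2\frac{\eta}{1+\xi^2}+O(L)\right].
\label{chihigh}
\end{equation}
So the phase has a finite Aichelburg-Sexl limit at fixed charge. The square of
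the delta function arises only if the low-frequency law $\chi\propto\omega$ is
continued to infinite $\omega$. Applying $D$ to (\ref{chihigh}), we find
\begin{equation}
\theta=\frac{Z^2\alpha^3}{4\,\omega^2b^2}\left[L^2+O(L)\right],\qquad
L=\ln\frac{\omega b}{(mb)^2+(Z\alpha)^2}\ge1 .
\label{high}
\end{equation}
Higher orders in $Z$ change the argument of the double logarithm but leave its
coefficient untouched.

\section{A window of repulsion}
For $\xi\gg1$ there is a wide gap between the ranges of (\ref{low}) and
(\ref{high}). To describe it, let $|q|\to\infty$ and $|\xi\eta|\to\infty$ in
$\Omega$, at arbitrary relative rates. Then $h_0=|\xi\eta|^{-2/3}\to0$.

We again use (\ref{diff}). By (\ref{size}),
$\int M(c|z|)\,d\rho\le C\min(h|\eta|,|q|^{-1/3})$. So the terms that contain
$X_1$ are bounded by
$$C\alpha\int\limits_{-1}^1\frac{|\xi|^2\,du}{1+|\xi|^2h}\,
\min\left(1,\frac{h_0}{h}\right)\le C\alpha\ln(2+|\xi|^2h_0)=
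O(\alpha\ln|q|),$$
because $|\xi|^2h_0=|q|^{2/3}$.

In the other terms we put $t=|q|^{-1/3}t'$. At fixed $t'$ and $h$ we have
$z_1=O(h_0|t'|/h)\to0$ and $z_2-\frac{2i}{3}qt^3\to0$. Both $|q|^{1/3}X_2$ and
$|q|^{1/3}X_3$ tend to $-t'/\sqrt h$. By (\ref{size}) and (\ref{Xbound}), the
rescaled integrand is bounded by the integrable function
$$C\,|t'|\,h^{-1/2}\,M\!\left(\frac{c|t'|^3}{1+|t'|^2}\right).$$
Dominated convergence then gives
$$\chi-\chi_\infty=-\frac{\alpha q}{\pi}\int\limits_{-1}^1\frac{du}{\sqrt h}
\int t\,dt\,\Big[\Phi_0-(u^2+\lambda)\Phi_1\Big]_{z=2iqt^3/3}+
o(\alpha|q|^{1/3}).$$
The integral follows from (\ref{moments}) at $\nu=2/3$:
\begin{equation}
\chi-\chi_\infty\sim-6(3-\lambda)\,C_*\,e^{-i\pi/3}\,\alpha\,q^{1/3},\qquad
C_*=\frac{1}{63}\left(\frac34\right)^{2/3}
\frac{\sqrt\pi\,\Gamma(\frac23)^2}{\Gamma(\frac76)}\approx0.046 .
\label{chimid}
\end{equation}
Since $Dq=q$, we obtain
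\begin{equation}
\theta=-(3-\lambda)\,C_*\,\frac{\alpha\,(Z\alpha)^{2/3}}{(\omega b)^{4/3}}\,
\left[1+o(1)\right],\qquad
\frac{m^3b^2}{Z\alpha}\ll\omega\ll\frac{(Z\alpha)^2}{b}.
\label{mid}
\end{equation}
In particular, there is an absolute constant $R$ such that $\theta<0$ whenever
$R/\xi\le\eta\le\xi^2/R$. The power in (\ref{chimid}), its phase and the ratio
$3:2$ between the polarizations are those of a constant crossed field
\cite{NR}. The estimate above shows that they govern the angle throughout the
window.

\section{A sum rule, or what the shock wave remembers}
Fix $\xi>0$ and regard $f=D\chi$ as a function of $\eta$. For imaginary $\eta$
the contour in (\ref{master}) can be kept real, and then $f$ is seen to be
purely imaginary. The reflection $f(-\bar\eta)=-\overline{f(\eta)}$ therefore
continues $f$ to the whole upper half-plane. On the real axis $\re f$ is odd
and $\im f$ is even. We have shown that, uniformly in $\arg\eta$,
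$$f=O(|\eta|)\quad(\eta\to0),\qquad
f=f_\infty+O\!\left(|\eta|^{-1}\ln^2|\eta|\right)\quad(\eta\to\infty),$$
with constants that now depend on $\xi$. Here $f_\infty=\xi\,d\chi_\infty/d\xi$.
Using $\xi G'=(\xi^2+G)/(1+\xi^2)$, we find
\begin{equation}
f_\infty=\frac{i\alpha}{3\pi}\,S(\xi),\qquad
S(\xi)=\frac{2(\xi^2+G)+(1-\lambda)\left[(2+\xi^{-2})G-1\right]}{1+\xi^2}.
\label{S}
\end{equation}
Thus $f-f_\infty$ obeys unsubtracted dispersion relations. The first of them,
at the point $i\beta$ with $\beta>0$, reads
\begin{equation}
\im f_\infty-\im f(i\beta)=\frac{2}{\pi}\int\limits_0^\infty
\frac{\eta\,\re f(\eta)}{\eta^2+\beta^2}\,d\eta .
\label{disp1}
\end{equation}
The second, at real $\eta>0$, is
\begin{equation}
\re f(\eta)=\frac{2\eta}{\pi}\;{\rm P}\!\int\limits_0^\infty
\frac{\im f(\eta')\,d\eta'}{\eta'^2-\eta^2}=
\frac{2}{\pi}\int\limits_0^1\frac{\im f(\eta/x)-\im f(\eta x)}{1-x^2}\,dx .
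\label{disp2}
\end{equation}

Let $\beta\to0$ in (\ref{disp1}), and note that
$\theta\,d\omega=b^{-1}\re f\,d\eta/\eta$. We arrive at
\begin{equation}
\int\limits_0^\infty\theta(\omega,b)\,d\omega=
-\frac{\pi}{4}\,\frac{dP_\infty}{db}=\frac{\alpha}{6b}\,S(\xi),
\label{sumrule}
\end{equation}
where $P_\infty=2\im\chi_\infty$ is the probability of pair creation in the
shock wave. Although the shock wave deflects nothing itself, it determines the
total deflection over the spectrum.

For $\xi\ll1$ the right side of (\ref{sumrule}) is
$(8-2\lambda)Z^2\alpha^3/(9m^2b^3)$. For $\xi\to\infty$ it tends to
$\alpha/(3b)$, whatever the charge, the polarization and the electron mass.

\section{The sign of the deflection angle}
We begin with weak potentials. This case includes every nucleus, since
$\xi\to0$ when $mb\to\infty$ at fixed $Z$. The integrands of $\chi/\xi^2$ and
$f/\xi^2$ are bounded by $C\alpha\,(h|\eta|)^{-1}M(c\rho/h|\eta|)$, which is
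integrable and independent of $\xi$. Hence $f/\xi^2$ tends to a limit
$f_0(\eta)$ as $\xi\to0$, uniformly on compact sets of $\eta$. Our estimates
were uniform in $\xi$, so $f_0$ also obeys (\ref{disp2}).

At order $\xi^2$, a pair is created by absorption of one photon of the wave
(\ref{wave}). The Fourier transform of $dA/d\phi$ is $2\xi kK_1(k)$. So the
wave carries $(m^2\xi^2/\pi^2\alpha)\,kK_1^2(k)\,dk$ photons of frequency $km$
per unit area. Such a photon and ours have the squared invariant mass $4m^2/x$,
where $x=2/(k\eta)$. The Breit-Wheeler cross section for linear polarizations
\cite{BW} is $\pi\alpha^2\sigma_\lambda(x)/m^2$, where, for $0<x<1$,
$$\sigma_\lambda=x\left[\left(1+x-\frac{1+2\lambda}{4}\,x^2\right)
\ln\frac{1+\sqrt{1-x}}{1-\sqrt{1-x}}-
\left(1+\frac{1+2\lambda}{2}\,x\right)\sqrt{1-x}\right]>0 .$$
Half the resulting probability is $\im\chi$. The operator $D$ acts on it as
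$2-k\,\partial_k$, and we get
\begin{equation}
\im f_0(\eta)=\frac{\alpha}{2\pi}\int\limits_0^1\frac{dx}{x}\,
\sigma_\lambda(x)\,\Psi\!\left(\frac{2}{x\eta}\right),\qquad
\Psi(k)=(2-k\partial_k)\,k^2K_1^2=-2k^3K_1K_1' .
\label{imf0}
\end{equation}
Bessel's equation and the relation $kK_1'+K_1=-kK_0$ give
\begin{equation}
\Psi'(k)=-2k^3\left(K_0^2+K_1^2\right)<0 .
\label{Psi}
\end{equation}
Therefore $\im f_0$ is strictly increasing. The last integrand in
(\ref{disp2}) is then positive, and $\re f_0>0$ for all $\eta>0$.

This conclusion survives at small finite $\xi$. By (\ref{low}) and
(\ref{high}) there are numbers $0<\eta_1<\eta_2$ such that $\theta>0$ outside
$[\eta_1,\eta_2]$ for all $\xi\le1$. On this interval $\re f/\xi^2$ converges
uniformly to a positive continuous function. Hence {\it there is a $\xi_0>0$
such that, for $0<\xi<\xi_0$, light of every frequency and either polarization
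is bent towards the charge}.

Equation (\ref{imf0}) also gives the weak-field angle as a single integral.
The Mellin transforms of its two factors are
\begin{align*}
\widetilde\Psi(\nu)&=\int\limits_0^\infty k^{\nu-1}\Psi\,dk=
(\nu+2)\,2^{\nu-1}\,\frac{\Gamma(\frac\nu2)\,\Gamma(\frac\nu2+1)^2\,
\Gamma(\frac\nu2+2)}{\Gamma(\nu+2)},\\
\widetilde\sigma_\lambda(\nu)&=\int\limits_0^1x^{\nu-1}\sigma_\lambda\,dx=
B\!\left(\nu+1,\tfrac32\right)\left[\frac{\nu+2}{\nu+1}+
\frac{2(\nu+1)}{\nu+2}-\frac{(1+2\lambda)(\nu+1)}{\nu+3}\right].
\end{align*}
The transform (\ref{disp2}) multiplies $\eta^\nu$ by $\tan(\pi\nu/2)$. So, at
order $Z^2$,
\begin{equation}
\theta=\frac{\alpha\xi^2}{2\pi\omega b}
\int\limits_{1/2-i\infty}^{1/2+i\infty}\frac{d\nu}{2\pi i}\;
\widetilde\Psi(\nu)\,\widetilde\sigma_\lambda(\nu)\,\tan\frac{\pi\nu}{2}\,
\left(\frac\eta2\right)^\nu .
\label{MB}
\end{equation}
The integrand decays exponentially, and the contour can be shifted either way.
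The poles at $\nu=1$ and $\nu=3$ reproduce the coefficients $14-6\lambda$ and
$5(131-80\lambda)/336$ in (\ref{low}). This is an independent check of
(\ref{master}). The triple pole at $\nu=-1$ confirms (\ref{high}) and, at this
order, completes it:
\begin{equation}
\theta=\frac{Z^2\alpha^3}{4\,\omega^2b^2}\left[
\left(\ln\frac{\eta}{4}+2-\gamma_E\right)^2+5-2\lambda-\frac{\pi^2}{6}+
O\!\left(\frac{\ln\eta}{\eta}\right)\right],
\label{highweak}
\end{equation}
where $\gamma_E$ is Euler's constant.

We now turn to strong potentials. Equation (\ref{mid}) shows that repulsion
occurs for large $\xi$, but it does not say how large. A definite threshold
follows from (\ref{disp1}). If $\theta\ge0$ at all frequencies, then
\begin{equation}
\im f(i\beta)\le\frac{\alpha}{3\pi}\,S(\xi)\qquad\mbox{for all }\beta>0 .
\label{test}
\end{equation}

To bound the left side from below, insert (\ref{Phi}) in (\ref{master}), apply
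$D$, and substitute $t=h\beta wx$ on the real contour. This gives
$$\im f(i\beta)=\frac{\alpha\xi^2}{2\pi}\int\limits_0^1ds\int\limits_{-1}^1du
\int\limits_0^\infty dx\;Q\,(1+x-y)\,e^{-x-y},$$
where
$$Q=(1-2wu^2)U-2\lambda wV,\qquad
0\le y=\frac{\xi^2g(t)}{\beta w}\le\frac13\,\xi^2\beta^2w^2h^3x^3 .$$
For real $t$,
$$t\sqrt h\left(1-\frac{t^2}{2h}\right)\le V\le U\le
t\sqrt h\left(1+\frac{t^2}{2h}\right).$$
Put $Q_0=t\sqrt h\,(1-2wu^2-2\lambda w)$. Because $w\le1/4$, both $Q$ and $Q_0$
are non-negative, and
$$Q_0\left(1-\frac{\beta^2x^2}{32}\right)\le Q\le Q_0+\frac{3t^3}{4\sqrt h}.$$
We also have $(1+x-y)e^{-y}\ge(1+x)-(2+x)y$. We use the lower bound on $Q$ with
the term $1+x$, and the upper bounds on $Q$ and $y$ with the other term. All
integrals then follow from (\ref{beta}):
$$\im f(i\beta)\ge\frac{\alpha\xi^2\beta}{160}\left[(14-6\lambda)
\left(1-\frac{5\beta^2}{16}\right)-\xi^2\beta^2
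\left(\frac{7(13-6\lambda)}{12}+\frac{675}{64}\,\beta^2\right)\right].$$

Take $\xi\ge9$ and $\beta=4/(5\xi)$, so that $\beta^2<0.008$. The bracket then
exceeds $5.3$ for $\lambda=1$ and $9$ for $\lambda=0$. In both cases
$$\im f(i\beta)>\frac{5.3\,\alpha\xi}{200}>0.238\,\alpha .$$
On the other hand, $G\le\xi^2$ and $G\le\arsinh\xi$. So (\ref{S}) gives
$S\le2+4\xi^{-2}\arsinh\xi<2.15$, and the right side of (\ref{test}) is less
than $0.229\,\alpha$. Thus (\ref{test}) fails, and $\theta$ is negative
somewhere. It is positive at both ends of the spectrum by (\ref{low}) and
(\ref{high}). Hence {\it for $\xi\ge9$ and either polarization, the deflection
angle changes sign at least twice as the frequency grows}.

\section{Concluding remarks}
The bending of light by a charge resembles gravitational bending only at low
frequencies. Beyond them it depends on colour, and its direction depends on the
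strength of the potential. The sum rule explains why. For large $\xi$ the
Euler-Heisenberg range alone contributes an amount of order $\alpha\xi/b$ to
$\int\theta\,d\omega$, while the total stays close to $\alpha/(3b)$. The excess
has to be cancelled by repulsion.

The condition $\xi\ge9$ means a potential of at least $4.6$ MV at the point of
closest approach. With $mb\gg1$ this requires an extended charged body, and the
frequencies involved are very high. The repulsion is accompanied by absorption
of at least comparable size, as (\ref{chimid}) shows.

All our statements concern one loop and the leading order in $1/mb$, as defined
in Sec.~\ref{sec:boost}. We have not bounded the corrections to either
approximation. Those in $1/mb$ include the higher powers of the field
invariants studied in \cite{CM}, which are of relative order $(\xi/mb)^2$.
Higher loops are expected to matter when $|\chi|$ or $\alpha(\xi\eta)^{2/3}$ is
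of order one inside the window of repulsion \cite{NR,PD,I2}.

Two questions about the function (\ref{master}) remain open. We have shown that
the smallest $\xi$ at which attraction fails is positive and at most 9, but we
have not found its value. Nor have we shown that the number of sign changes is
exactly two.

\begin{thebibliography}{99}

\bibitem{KL}
J.~Y.~Kim and T.~Lee, Mod.\ Phys.\ Lett.\ A {\bf 26}, 1481 (2011),
arXiv:1012.1134; see also arXiv:1101.3433.

\bibitem{KS}
M.~V.~Kozyulin and Z.~K.~Silagadze, {\it Light bending by a Coulomb field and
the Aichelburg-Sexl ultraboost}, arXiv:1104.2557.

\bibitem{AS}
P.~C.~Aichelburg and R.~U.~Sexl, Gen.\ Rel.\ Grav.\ {\bf 2}, 303 (1971).

\bibitem{Kim}
J.~Y.~Kim, {\it Deflection of light by a Coulomb charge in Born-Infeld
electrodynamics}, arXiv:2104.06246.

\bibitem{CMT}
S.~Cremonini, B.~McPeak and Y.~Tang, {\it Electric shocks: bounding
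Einstein-Maxwell theory with time delays on boosted RN backgrounds},
arXiv:2312.17328.

\bibitem{CM}
S.~Cremonini and M.~Moezzi, {\it Time delays, causality and self-duality in
nonlinear electrodynamics}, arXiv:2612.45438.

\bibitem{I1}
A.~Ilderton, Phys.\ Rev.\ D {\bf 100}, 125018 (2019), arXiv:1909.02484.

\bibitem{IK}
A.~Ilderton and H.~Kingham, {\it Vacuum polarisation effects in impulsive
fields}, arXiv:2409.01372.

\bibitem{CW}
H.~Cheng and T.~T.~Wu, Phys.\ Rev.\ {\bf 182}, 1873 (1969).

\bibitem{MS}
A.~I.~Milstein and M.~Schumacher, Phys.\ Rep.\ {\bf 243}, 183 (1994).

\bibitem{LMS}
R.~N.~Lee, A.~I.~Milstein and V.~M.~Strakhovenko, {\it Quasiclassical Green
function in an external field and small-angle scattering},
arXiv:hep-ph/9907529.

\bibitem{Som}
J.~Sommerfeldt {\it et al.}, {\it All-order Coulomb corrections to Delbr\"uck
scattering above the pair production threshold}, arXiv:2302.13643.

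\bibitem{BR}
H.~A.~Bethe and F.~Rohrlich, Phys.\ Rev.\ {\bf 86}, 10 (1952).

\bibitem{BM}
W.~Becker and H.~Mitter, J.\ Phys.\ A {\bf 8}, 1638 (1975).

\bibitem{BMS}
V.~N.~Baier, A.~I.~Milstein and V.~M.~Strakhovenko, Sov.\ Phys.\ JETP
{\bf 42}, 961 (1976).

\bibitem{Dinu}
V.~Dinu, T.~Heinzl, A.~Ilderton, M.~Marklund and G.~Torgrimsson,
Phys.\ Rev.\ D {\bf 89}, 125003 (2014), arXiv:1312.6419.

\bibitem{NR}
N.~B.~Narozhny, Sov.\ Phys.\ JETP {\bf 28}, 371 (1969);
V.~I.~Ritus, Ann.\ Phys.\ (N.Y.) {\bf 69}, 555 (1972).

\bibitem{PD}
T.~Podszus and A.~Di Piazza, Phys.\ Rev.\ D {\bf 99}, 076004 (2019),
arXiv:1812.08673.

\bibitem{I2}
A.~Ilderton, Phys.\ Rev.\ D {\bf 99}, 085002 (2019).

\bibitem{HS}
T.~J.~Hollowood and G.~M.~Shore, {\it Causality violation, gravitational
shockwaves and UV completion}, arXiv:1512.04952.

\bibitem{BW}
G.~Breit and J.~A.~Wheeler, Phys.\ Rev.\ {\bf 46}, 1087 (1934);
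V.~M.~Budnev, I.~F.~Ginzburg, G.~V.~Meledin and V.~G.~Serbo,
Phys.\ Rep.\ {\bf 15}, 181 (1975).

\end{thebibliography}

\end{document}
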